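\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Ss}{\mathcal S_*}
\newcommand{\Ha}{\mathcal H^1}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ab}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\cb}{\mathbf c}
\newcommand{\db}{\mathbf d}
\newcommand{\eb}{\mathbf e}
\newcommand{\fb}{\mathbf f}
\newcommand{\qb}{\mathbf q}
\newcommand{\rb}{\mathbf r}
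\newcommand{\vb}{\mathbf v}
\newcommand{\wb}{\mathbf w}

\begin{document}

\title[Wave operators for point interactions in the plane]
{Point interactions in two dimensions: sharp $L^p$ norms and endpoint estimates for the wave operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constants independent of $p$, the $L^p(\R^2)$ norm of the wave operators for the Laplacian with finitely many point interactions. The interactions may be local or non-local, and nothing is assumed about the threshold. For $1<p\le2$ the norm is always of order $\log(e/(p-1))$. For $p>2$ it is of order $p$, of order $p^2$, or infinite, depending on the decay of the zero energy solutions.

We also solve the endpoint problem. The wave operators are always of weak type $(1,1)$ and map the Hardy space into $L^1$. They are never bounded in $L^1$, $L^\infty$ or BMO, and their adjoints are never of weak type $(1,1)$. They map $L^\infty$ into BMO if and only if every zero energy solution that vanishes at infinity is $O(|x|^{-3})$.
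\end{abstract}

\maketitle

\section{Introduction and main results}\label{s:intro}

We fix a set $Y=\{y_1,\dots,y_N\}\subset\R^2$ of $N\ge1$ distinct centres. We write $H_0=-\Delta$ for the free Hamiltonian in $L^2(\R^2)$ and $T_0$ for its restriction to $C_0^\infty(\R^2\setminus Y)$. Throughout the paper, $H$ is an arbitrary selfadjoint extension of $T_0$ different from $H_0$.

For $\Im z>0$, the convolution kernel of $(H_0-z^2)^{-1}$ is $\G_z(x)=h(z|x|)$, where $h=\frac i4H_0^{(1)}$ is a multiple of the Hankel function. We use the same formula for $z>0$. Put
\[
G_0(x)=-\frac1{2\pi}\log|x|,\qquad g(z)=-\frac1{2\pi}\log\frac z2+\frac i4-\frac\gamma{2\pi},
\]
with $\gamma$ Euler's constant. There is an entire function $\eta$ with $\eta(0)=-1/8\pi$ such that
\begin{equation}\label{small}
\G_z(x)=\big(g(z)+G_0(x)\big)J_0(z|x|)+z^2|x|^2\eta(z^2|x|^2).
\end{equation}
Moreover, $J_0=4\Im h$ on $(0,\infty)$, and for every $c>0$
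\begin{equation}\label{large}
h(t)=e^{it}\omega(t),\qquad|\omega^{(k)}(t)|\le C_kt^{-1/2-k},\quad t\ge c
\end{equation}
(see \cite{Watson}). We shall use the following standard facts (see \cite{AGHH,Gol}).
\begin{enumerate}
\item The domain of $T_0^*$ consists of the functions $u=v+\sum_ja_j\G_i(\cdot-y_j)$ with $v\in H^2(\R^2)$, and $T_0^*u=-\Delta u-\sum_ja_j\delta_{y_j}$. As $x\to y_j$,
\begin{equation}\label{bv}
u(x)=a_jG_0(x-y_j)+r_j+o(1).
\end{equation}
\item The operators $H$ correspond to the pairs $(X,\Theta)$, where $X\ne\{0\}$ is a subspace of $\C^N$ and $\Theta$ is a Hermitian operator in $X$. If $\Pi$ is the orthogonal projection onto $X$, then $H$ is the restriction of $T_0^*$ by the conditions
\begin{equation}\label{bc}
\ab=(a_j)\in X,\qquad\Pi\rb=\Theta\ab,\quad\text{where }\rb=(r_j).
\end{equation}
The \emph{local} point interactions $H_{\alpha,Y}$ are those with $X=\C^N$ and $\Theta=\mathrm{diag}(\alpha_1,\dots,\alpha_N)$.
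\item The resolvents of $H$ and $H_0$ differ by an operator of finite rank. Hence the strong limits
\[
W_\pm=\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}
\]
exist and are isometries, and $e^{-itH}P_{ac}(H)=W_\pm e^{-itH_0}W_\pm^*$.
\end{enumerate}

Our results depend on $H$ through a single index, which we now define. Let $\one=(1,\dots,1)$, let $L$ be the matrix with zero diagonal and off-diagonal entries $(2\pi)^{-1}\log|y_j-y_k|$, and set
\[
\mathcal D=\Theta+\Pi L\Pi,\qquad Z=\{\ab\in X:\ \la\one,\ab\ra=0,\ \mathcal D\ab=0\}.
\]
The functions $\psi_\ab=\sum_ja_jG_0(\cdot-y_j)$ with $\ab\in Z$ are exactly the harmonic functions on $\R^2\setminus Y$ that satisfy \eqref{bv} and \eqref{bc} and vanish at infinity. If $\zeta,\zeta_j\in\C$ represent the points $x,y_j$, then for large $|x|$
\[
\psi_\ab(x)=\frac1{4\pi}\sum_{\ell\ge1}\frac1\ell\Big(\zeta^{-\ell}\sum_ja_j\zeta_j^\ell+\bar\zeta^{-\ell}\sum_ja_j\bar\zeta_j^\ell\Big).
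\]
We let $\kappa=\kappa(H)$ be the least $\ell\ge1$ such that $\sum_ja_j\zeta_j^\ell$ or $\sum_ja_j\bar\zeta_j^\ell$ is non-zero for some $\ab\in Z$. If $Z=\{0\}$, we put $\kappa=\infty$. There are three cases.
\begin{itemize}
\item $\kappa=1$ means that $H$ has a $p$-wave resonance.
\item $\kappa=2$ means that there is no $p$-wave resonance, but some zero energy eigenfunction has a non-trivial term of order $|x|^{-2}$.
\item $\kappa\ge3$ covers everything else. This includes the operators of regular type of \cite{CMY} and those having only an $s$-wave resonance.
\end{itemize}

We denote the real Hardy space by $\Ha$, the norm of $L^p(\R^2)$ by $\|u\|_p$, and the corresponding operator norm by $\|T\|_{p\to p}$. An operator $T$ defined in $L^2$ is called bounded from $\mathcal X$ to $\mathcal Y$ if $\|Tu\|_{\mathcal Y}\le C\|u\|_{\mathcal X}$ for $u\in\mathcal X\cap L^2$. The constants $c,C>0$, and those implicit in the two-sided estimate $\asymp$, may depend on $H$ but never on $p$.

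The first main result gives the size of $W_\pm$ in every $L^p$ with $1<p<\infty$.

\begin{theorem}\label{th:norm}
Let $H\ne H_0$ be a selfadjoint extension of $T_0$.
\begin{enumerate}
\item For $1<p\le2$,
\[
\|W_\pm\|_{p\to p}\asymp\log\frac e{p-1}.
\]
\item For $2<p<\infty$,
\[
\|W_\pm\|_{p\to p}\asymp p\quad\text{if }\kappa\ge3,\qquad\|W_\pm\|_{p\to p}\asymp p^2\quad\text{if }\kappa=2,
\]
and $W_\pm$ are unbounded in $L^p$ if $\kappa=1$.
\end{enumerate}
\end{theorem}

The second main result concerns $p=1$ and $p=\infty$.

\begin{theorem}\label{th:end}
Let $H\ne H_0$ be a selfadjoint extension of $T_0$.
\begin{enumerate}
\item $W_\pm$ are bounded from $L^1$ to $L^{1,\infty}$ and from $\Ha$ to $L^1$.
\item $W_\pm$ are bounded from $L^\infty$ to $\BMO$ if and only if $\kappa\ge3$.
\item $W_\pm$ are unbounded in each of $L^1$, $L^\infty$ and $\BMO$. If $\Pi\one\ne0$, in particular if $H$ is local, they are also unbounded in $\Ha$.
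\item $W_\pm^*$ are not bounded from $L^1$ to $L^{1,\infty}$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks.}

\noindent(1) The usual Calder\'on--Zygmund bound as $p\to1$ is $C/(p-1)$. Theorem \ref{th:norm}(1) shows that the true growth is only logarithmic, even in the presence of $p$-wave resonances.

\noindent(2) All three cases occur for local interactions. Let $\zeta_j=e^{i\pi j/3}$, $j=1,\dots,6$, and let all the strengths be equal to $\alpha$. The vector $(\zeta_j^k)_j$ is an eigenvector of $\mathcal D$ with eigenvalue $\alpha+\mu_k/2\pi$, where
\[
\mu_k=\cos(2\pi k/3)\log3+(-1)^k\log2 .
\]
The numbers $\mu_0,\dots,\mu_3$ are distinct. Hence, for $\alpha=-\mu_k/2\pi$ with $k=1,2,3$, the space $Z$ is spanned by $(\zeta_j^{\pm k})_j$, and $\kappa=k$. When $k=2$, zero is a double eigenvalue. Incidentally, this contradicts the conjecture, stated in the arXiv version of \cite{CMY}, that zero modes are always non-degenerate.

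\noindent(3) We do not decide whether $W_\pm$ are bounded in $\Ha$ for the special non-local interactions with $\Pi\one=0$.

\medskip

The question of $L^p$ boundedness for these operators was first studied by Cornean, Michelangeli and Yajima \cite{CMY}. They proved that $W_\pm$ are bounded for $1<p<\infty$ when $H$ is local and of regular type. Yajima \cite{Ya} then treated all local interactions: $W_\pm$ are bounded for $1<p\le2$, and they are bounded for $2<p<\infty$ exactly when there is no $p$-wave resonance. He pointed out that the cases $p=1$ and $p=\infty$ remained open. Theorem \ref{th:end} settles these cases. Theorem \ref{th:norm} contains the boundedness results of both papers, extends them to non-local interactions, and adds the optimal dependence on $p$, for which we know no earlier result. For three dimensions see \cite{DMSY}.

The closest endpoint results are those of Cheng, Miao and Yao \cite{CMiY} for $-\Delta+V$ in $\R^2$ with a bounded decaying potential. They decide boundedness in $L^1$ and $L^\infty$ for every threshold type, and they prove the weak type, $\Ha\to L^1$ and $L^\infty\to\BMO$ estimates when zero is a regular point. The vanishing of the harmonic second moments, which here separates $\kappa=2$ from $\kappa\ge3$, already appears in their criterion for $L^\infty$. Their hypotheses exclude point interactions, and the answer is different: for potentials an $s$-wave resonance alone makes $W_\pm$ bounded in $L^1$ and $L^\infty$, whereas for point interactions this never happens. Weak type estimates for regular finite rank perturbations are proved in \cite{CHSW}.

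From \cite{CMY} we take the factorization of $W_\pm-1$ into Fourier multipliers and an operator $K$, and the reduction of $K$ to the Hilbert transform. The use of the vanishing moments of zero energy solutions follows \cite{JN,EGG,Ya}. Two further observations lead to the sharp results. For the upper bounds, the multipliers in the factorization have integrable kernels, and the principal ones vanish logarithmically at zero and at infinity. For the lower bounds, the commutator of $W_\pm$ with $(1-\Delta)^{-1}$ has finite rank, and its norm turns out to be comparable to that of $W_\pm$ for every $1<p<\infty$.

The theorems yield dispersive estimates up to the endpoint.

\begin{corollary}\label{cor}
If $\kappa\ge3$, then for $t\ne0$, $2\le p<\infty$ and $1/p+1/p'=1$,
\begin{align*}
\|e^{-itH}P_{ac}(H)u\|_p&\le Cp^2|t|^{2/p-1}\|u\|_{p'},&&u\in L^{p'}\cap L^2,\\
\|e^{-itH}P_{ac}(H)u\|_{\BMO}&\le C|t|^{-1}\|u\|_{\Ha},&&u\in\Ha\cap L^2.
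\end{align*}
\end{corollary}

The paper is organized as follows.
\begin{itemize}
\item Section \ref{s:gamma} describes the inverse of the matrix $\Gamma(\lam)$ of Krein's formula at low and at high energy.
\item Section \ref{s:dec} gives two decompositions of the wave operator, one for $p$ near $1$ and one for large $p$.
\item Section \ref{s:proof} contains the proofs of Theorems \ref{th:norm} and \ref{th:end} and of Corollary \ref{cor}.
\end{itemize}

\section{The behaviour of $\Gamma(\lam)^{-1}$ for small and large $\lam$}\label{s:gamma}

Our Fourier transform is $\hat u(\xi)=(2\pi)^{-1}\int e^{-ix\xi}u(x)\,dx$. We write $\xi=\lam(\cos\theta,\sin\theta)$, $g=g(\lam)$, $\la x\ra=(1+|x|^2)^{1/2}$ and $\tau_yu=u(\cdot-y)$. Scalar products are antilinear in the first entry. Note that $\Im g=1/4$ and $|g|\asymp\la\log\lam\ra$. For functions of $\xi$ or $\lam$, the notation $m=O(\rho(\lam))$ means that $|\partial^\sigma m|\le C_\sigma|\rho(\lam)|\lam^{-|\sigma|}$ for all $\sigma$, in the range of $\lam$ under consideration.

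Choose a smooth non-increasing function $\chi_0$ on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $n\in\Z$ put
\[
\mu=2^n,\qquad\chi_n(\lam)=\chi_0(\lam/\mu),\qquad\beta_n=\chi_n-\chi_{n-1},\qquad\tilde\beta_n=\chi_{n+1}-\chi_{n-2}.
\]
Then $\tilde\beta_n\beta_n=\beta_n$. Functions of $\lam$ are also regarded as radial functions of $\xi$.

\subsection{Multipliers and dyadic kernels}
Let $\A$ be the algebra of multipliers $m$ for which $m(D)$ is convolution with an integrable function, and let $\|m\|_\A$ be the $L^1$ norm of that function. The operator $m(D)$ has norm at most $\|m\|_\A$ in each $L^p$ and in $\Ha$. Integration by parts shows that, if $m=O(\rho)$ and $|\rho|\le M$ on the support of $\beta_n$, then
\begin{equation}\label{dyad}
\text{the kernel of }(\beta_nm)(D)\text{ is at most }CM\mu^2\la\mu y\ra^{-3},\qquad\|\beta_nm\|_\A\le CM.
\end{equation}
We denote by $\Lc$ the class of smooth functions $m$ on $(0,\infty)$ such that
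\[
|m(\lam)|\le C\la\log\lam\ra^{-1},\qquad|(\lam\partial_\lam)^km(\lam)|\le C_k\la\log\lam\ra^{-2},\quad k\ge1.
\]

\begin{lemma}\label{l:log}
If $m\in\Lc$, then $m\in\A$, and for $k\in\Z$ and $n\ge1$
\[
\|\beta_km\|_\A\le\frac C{\la k\ra},\qquad\Big\|\sum_{|k|\ge n}\beta_km\Big\|_\A\le\frac Cn.
\]
\end{lemma}

\begin{proof}
Put $m_k=m(2^k)$. By \eqref{dyad} we have the first estimate, and also $\|\beta_k(m-m_k)\|_\A\le C\la k\ra^{-2}$. Summation by parts gives
\[
\sum_{k=n}^{n'}m_k\beta_k=m_{n'}\chi_{n'}-m_n\chi_{n-1}+\sum_{k=n}^{n'-1}(m_k-m_{k+1})\chi_k.
\]
The norm $\|\chi_k\|_\A$ does not depend on $k$, and $|m_k-m_{k+1}|\le C\la k\ra^{-2}$. Hence $\|\sum_{k=n}^{n'}\beta_km\|_\A\le C/n$ for $n'\ge n\ge1$, and the series converges in $\A$. Negative $k$ are handled in the same way.
\end{proof}

To an amplitude $U(x,\lam)$ we associate the operator
\[
U^{[n]}u(x)=\frac1{2\pi}\int U(x,|\xi|)\tilde\beta_n(|\xi|)\hat u(\xi)\,d\xi.
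\]
We call $\nu(x)$ a \emph{majorant} of $U$ at scale $\mu$ if
\[
\big|(\mu\partial_\lam)^k\big(e^{-i\lam|x|}U(x,\lam)\big)\big|\le\nu(x),\qquad0\le k\le3,\quad\mu/4\le\lam\le4\mu.
\]
In the region $\mu|x|\le1$, omitting the exponential only changes $\nu$ by a constant factor.

\begin{lemma}\label{l:ker}
If $\nu$ is a majorant of $U$ at scale $\mu$, then the kernel of $U^{[n]}$ satisfies
\begin{equation}\label{row}
\int|U^{[n]}(x,y)|\,dy\le C\nu(x)\la\mu x\ra^{1/2}.
\end{equation}
If $\nu(x)=\nu_1\la\mu x\ra^{-1/2}+\nu_2(x)$, with $\nu_1$ constant and $\nu_2$ supported in $\mu|x|\le1$, then
\begin{equation}\label{op}
\|U^{[n]}\|_{p\to p}\le C\big(\nu_1+\mu^{2/p}\|\nu_2\|_p\big),\qquad1\le p\le\infty.
\end{equation}
\end{lemma}

\begin{proof}
The kernel is $(2\pi)^{-1}\int U(x,\lam)\tilde\beta_n(\lam)J_0(\lam|y|)\lam\,d\lam$. By \eqref{large} we may write $J_0(t)=\sum_\pm e^{\pm it}\omega_\pm(t)$ for $t\ge0$, with $|\omega_\pm^{(k)}(t)|\le C_k\la t\ra^{-1/2-k}$. Three integrations by parts give
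\[
|U^{[n]}(x,y)|\le C\mu^2\nu(x)\la\mu y\ra^{-1/2}\big\la\mu(|x|-|y|)\big\ra^{-3}.
\]
Since $\int_0^\infty\la s\ra^{-1/2}\la s-t\ra^{-3}s\,ds\le C\la t\ra^{1/2}$, this proves \eqref{row}. The part of the bound that contains $\nu_1$ is symmetric in $x$ and $y$, so Schur's test applies to it. The other part is at most $C\nu_2(x)\mu^2\la\mu y\ra^{-3}$, and H\"older's inequality completes the proof of \eqref{op}.
\end{proof}

\subsection{The matrix $\Gamma(\lam)$}
Let $J(\lam)$ be the matrix with zero diagonal and off-diagonal entries $\G_\lam(y_j-y_k)$. We define an operator in $X$ and a vector in $\C^N$ by
\[
\Gamma(\lam)=\Theta-g(\lam)-\Pi J(\lam)\Pi,\qquad\eb(\xi)=(e^{iy_j\xi})_j.
\]

\begin{lemma}\label{l:inv}
For each $\lam>0$, the vectors $\eb(\xi)$ with $|\xi|=\lam$ span $\C^N$, and $\Gamma(\lam)$ is invertible in $X$.
\end{lemma}

\begin{proof}
Suppose that $\sum_ja_je^{-i\lam y_j\cdot(\cos\theta,\sin\theta)}$ vanishes for real $\theta$. Then it vanishes for all complex $\theta$. At $\theta=\theta_0+it$, the $j$-th term has modulus $|a_j|e^{\lam(y_j\cdot w)\sinh t}$, where $w=(-\sin\theta_0,\cos\theta_0)$. Choosing $\theta_0$ so that the numbers $y_j\cdot w$ are distinct and letting $t\to\infty$, we find $\ab=0$. This proves the first claim. The second follows from
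\[
\Im\la\ab,\Gamma(\lam)\ab\ra=-\frac14\sum_{j,k}\bar a_ja_kJ_0(\lam|y_j-y_k|)=-\frac1{8\pi}\int_0^{2\pi}|\la\eb(\xi),\ab\ra|^2d\theta.\qedhere
\]
\end{proof}

From now on operators in $X$ are extended by zero on $X^\perp$. The functions that enter the wave operator are
\[
\qb(\xi)=(q_j(\xi))_j=\Gamma(|\xi|)^{-1}\eb(\xi),\qquad Q(\xi)=\sum_jq_j(\xi).
\]

\subsection{Small $\lam$}
\begin{lemma}\label{l:low}
The following expansions hold for small $\lam$.
\begin{enumerate}
\item $Q=\sigma(g)+O(\lam^{1/2})$, where $\sigma$ is a rational function vanishing at infinity.
\item $\qb=\lam^{-2}\big(\xi_1\wb_1(g)+\xi_2\wb_2(g)\big)+O(1)$, where the $\wb_l$ are rational vector functions vanishing at infinity. If $\kappa=1$, then $\lim_{z\to\infty}z\wb_l(z)\ne0$ for at least one $l$.
\item If $\kappa\ge2$, then
\[
\qb=e^{2i\theta}\fb_++e^{-2i\theta}\fb_-+\boldsymbol\rho(g)+O(\lam^{1/2}),
\]
where $\boldsymbol\rho$ is rational and bounded at infinity. The constant vectors $\fb_\pm$ both vanish if and only if $\kappa\ge3$.
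\end{enumerate}
\end{lemma}

\begin{proof}
Put $\vb=\Pi\one$ and $\Gamma_0(z)=\mathcal D-z\la\vb,\cdot\ra\vb$. By \eqref{small},
\begin{equation}\label{gexp}
\Gamma(\lam)=\Gamma_0(g)+\lam^2\Pi(gA_1+A_2)\Pi+O(\lam^4g),
\end{equation}
where $A_1$ and $A_2$ have zero diagonal and off-diagonal entries
\[
\frac14|y_j-y_k|^2\qquad\text{and}\qquad\frac1{8\pi}|y_j-y_k|^2\big(1-\log|y_j-y_k|\big).
\]
We split $X=Z\oplus Z'$ orthogonally, and we denote by $\Pi_F$ the orthogonal projection onto a subspace $F$.

\emph{Step 1: the space $Z'$.} We have $\vb\in Z'$, and $\Gamma_0(z)$ vanishes on $Z$ and preserves $Z'$. Suppose $\Im z>0$ and $\Gamma_0(z)\ab=0$. Taking the imaginary part of $\la\ab,\Gamma_0(z)\ab\ra$ gives $\la\vb,\ab\ra=0$, and so $\ab\in Z$. Hence $\Gamma_0(z)$ is invertible in $Z'$. Its inverse there is rational in $z$, and $\bb(z)=\Gamma_0(z)^{-1}\vb$ satisfies
\[
\bb(z)=\frac{\bb(i)}{1+(i-z)\la\vb,\bb(i)\ra},\qquad\Gamma_0(z)^{-1}=\Gamma_0(i)^{-1}+(z-i)\la\vb,\Gamma_0(i)^{-1}\cdot\ra\bb(z).
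\]
Whether or not $\la\vb,\bb(i)\ra$ vanishes, it follows that, as $z\to\infty$,
\begin{equation}\label{bz}
\bb(z)=O(1),\qquad\la\one,\bb(z)\ra=O(z^{-1}),\qquad\Gamma_0(z)^{-1}=O(z).
\end{equation}

\emph{Step 2: the space $Z$.} Let $\db(\ab)=\sum_ja_jy_j\in\C^2$ and $E=\{\ab\in Z:\db(\ab)=0\}$. For $\ab\in Z$ and $\cb\in\C^N$, expanding $|y_j-y_k|^2$ gives
\begin{equation}\label{A1}
\la\ab,A_1\cb\ra=\frac14\Big(\sum_j\bar a_j|y_j|^2\Big)\la\one,\cb\ra-\frac12\la\db(\ab),\db(\cb)\ra.
\end{equation}
Thus $\Pi_ZA_1\Pi_Z$ vanishes on $E$ and is negative definite on $Z\ominus E$.

Next, $\Pi_EA_2\Pi_E$ is negative definite on $E$; a different proof of this is in \cite[Section 2]{CMY}. For $\ab\in E$ and $t>0$ we have
\[
\sum_{j,k}\bar a_ja_k(G_0-\G_{it})(y_j-y_k)=\frac{t^2}{4\pi^2}\int\frac{|\la\eb(\xi),\ab\ra|^2}{|\xi|^2(|\xi|^2+t^2)}\,d\xi,
\]
where $G_0-\G_{it}$ is extended continuously to the origin. By \eqref{small} and \eqref{A1}, the left side is $-t^2\la\ab,A_2\ab\ra+o(t^2)$. We divide by $t^2$ and let $t\downarrow0$ to obtain the claim.

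Block inversion in $Z=(Z\ominus E)\oplus E$ now shows that the inverse $V(z)$ of $\Pi_Z(zA_1+A_2)\Pi_Z$ in $Z$ exists for large $z$, is rational, and satisfies
\begin{equation}\label{Vz}
V(z)=(\Pi_EA_2\Pi_E)^{-1}\Pi_E+O(z^{-1}).
\end{equation}

\emph{Step 3: solving $\Gamma\qb=\Pi\eb$.} We use the indices $1$ and $2$ for components in $Z$ and $Z'$. By \eqref{gexp} and \eqref{bz}, the blocks $\Gamma_{12}$ and $\Gamma_{21}$ are $O(\lam^2g)$, and $\Gamma_{22}^{-1}=\Gamma_0(g)^{-1}+O(\lam^2g^3)$. The Schur complement $\Sigma=\Gamma_{11}-\Gamma_{12}\Gamma_{22}^{-1}\Gamma_{21}$ therefore satisfies
\[
\Sigma=\lam^2\Pi_Z(gA_1+A_2)\Pi_Z+O(\lam^4g^3),\qquad\Sigma^{-1}=\lam^{-2}V(g)+O(g^3).
\]
Since $\Pi_Z\one=0$, we have
\[
\eb_1=\Pi_Z\big(iy_j\cdot\xi-\tfrac12(y_j\cdot\xi)^2\big)_j+O(\lam^3),\qquad\Gamma_{22}^{-1}\eb_2=\bb(g)+O(\lam g).
\]
The formulas $\qb_1=\Sigma^{-1}(\eb_1-\Gamma_{12}\Gamma_{22}^{-1}\eb_2)$ and $\qb_2=\Gamma_{22}^{-1}(\eb_2-\Gamma_{21}\qb_1)$ then give
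\begin{align*}
\qb_1&=\lam^{-2}V(g)\Pi_Z\big(iy_j\cdot\xi-\tfrac12(y_j\cdot\xi)^2\big)_j-V(g)\Pi_Z(gA_1+A_2)\bb(g)+O(\lam g^3),\\
\qb_2&=\bb(g)+O(\lam g^2).
\end{align*}
By \eqref{A1} and \eqref{bz}, $\Pi_EA_1\bb(z)=O(z^{-1})$. Together with \eqref{Vz}, this shows that $V(z)\Pi_Z(zA_1+A_2)\bb(z)$ is bounded at infinity.

\emph{Step 4: conclusion.} Since $Q=\la\one,\qb_2\ra$, statement (1) follows from \eqref{bz}.

Let $\mathbf y_l$ be the vector of the $l$-th coordinates of the centres. The expansion in (2) holds with $\wb_l(z)=iV(z)\Pi_Z\mathbf y_l$, which is $O(z^{-1})$ because $\Pi_E\mathbf y_l=0$. If $\kappa=1$, then $\Pi_Z(zA_1+A_2)\wb_l(z)=i\Pi_Z\mathbf y_l$ is a non-zero constant for some $l$. For this $l$, $z\wb_l(z)$ cannot tend to zero.

If $\kappa\ge2$, then $Z=E$, $\Pi_Z\mathbf y_l=0$, and $V$ is constant and invertible in $Z$. Since
\[
\lam^{-2}(y_j\cdot\xi)^2=\tfrac12|y_j|^2+\tfrac14\big(\bar\zeta_j^2e^{2i\theta}+\zeta_j^2e^{-2i\theta}\big),
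\]
statement (3) holds with $\fb_+=-\frac18V\Pi_Z(\bar\zeta_j^2)_j$ and $\fb_-=-\frac18V\Pi_Z(\zeta_j^2)_j$.
\end{proof}

Let $r_Y=1+\max_j|y_j|$. We fix $n_0<0$ such that $2^{-n_0}\ge2r_Y$ and such that the expansions of Lemma \ref{l:low} hold, without poles, for $\lam\le2^{n_0+2}$. We set
\[
\chi=\chi_{n_0}=\sum_{n\le n_0}\beta_n.
\]
Then $\chi\sigma(g)$ and the components of $\chi\wb_l(g)$ belong to $\Lc$.

\subsection{Large $\lam$}
Let $\Lambda(\lam)=(\Theta-g(\lam))^{-1}$ in $X$. The entries of $(1-\chi)\Lambda$ belong to $\Lc$. The next lemma replaces the use of Peral's $L^p$ theorem in \cite{CMY}; it is the factor $g^{-2}$ that makes the endpoint accessible.

\begin{lemma}\label{l:high}
The entries of $\Xi=(1-\chi)(\Gamma^{-1}-\Lambda)$ satisfy
\[
|\Xi_{jk}(\lam)|\le C\lam^{-1/2},\qquad\sum_n\|\beta_n\Xi_{jk}\|_\A<\infty.
\]
In particular, $(1-\chi)q_j\in\A$.
\end{lemma}

\begin{proof}
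By \eqref{large}, $J$ and each of its derivatives are bounded by $C\lam^{-1/2}$ for $\lam\ge2^{n_0}$. In view of Lemma \ref{l:inv}, $\Gamma^{-1}$ and its derivatives are bounded in this range. We have
\[
\Gamma^{-1}-\Lambda=\sum_{k=1}^5\Lambda(J\Lambda)^k+\Gamma^{-1}(J\Lambda)^6,
\]
which gives the first estimate.

The last term and its first two derivatives are bounded by $C\lam^{-3}$. Since $\|m\|_\A\le C\|m\|_{H^2(\R^2)}$, its $n$-th dyadic piece has $\A$-norm at most $C\mu^{-2}$.

The entries of the other terms are finite sums of functions $e^{id\lam}s(\lam)$ with $d>0$ and $s=O(\lam^{-1/2}g^{-2})$. We apply \eqref{row} to $U(x,\lam)=e^{i\lam|x|}s(\lam)\beta_n(\lam)(1-\chi(\lam))$ at a point with $|x|=d$. This gives
\[
\|\beta_n(1-\chi)e^{id\lam}s\|_\A\le C\mu^{-1/2}\la n\ra^{-2}\la\mu d\ra^{1/2}\le C\la n\ra^{-2},\qquad n\ge n_0.
\]
Both bounds are summable. The final claim follows from Lemma \ref{l:log}, because the factors $e^{iy_k\xi}$ only translate the kernels.
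\end{proof}

\section{Decomposition of the wave operator}\label{s:dec}

Complex conjugation maps $H$ to the extension with parameters $(\bar X,\bar\Theta)$, which has the same index $\kappa$, and it exchanges $W_+$ and $W_-$. It is therefore enough to study $W=W_-$.

We use the test functions
\[
\Ss=\{u:\hat u\in C_0^\infty(\R^2\setminus\{0\})\}.
\]
This space is contained in $\Ha$. It is dense in $L^p\cap L^2$ for $1<p<\infty$, as one sees by cutting off the low and the high frequencies of a Schwartz function.

\subsection{The operators $K$ and $K_{kl}$}
For $u\in\Ss$ and $k,l\in\{1,2\}$ let
\[
Ku(x)=\frac1{2\pi}\int\G_{|\xi|}(x)\hat u(\xi)\,d\xi,\qquad K_{kl}u(x)=\frac1{2\pi}\int\partial_{x_k}\G_{|\xi|}(x)\frac{\xi_l}{|\xi|^2}\hat u(\xi)\,d\xi.
\]
Let $M_u(s)$ be the mean of $u$ over the circle $|y|^2=s$, with $M_u(s)=0$ for $s\le0$. Let
\[
\mathcal CF(t)=\int_\R\frac{F(s)}{s-t-i0}\,ds .
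\]
Since $\G_{|\xi|}(x)=\G_{|x|}(\xi)$, and $\G_z$ is the kernel of $(H_0-z^2)^{-1}$, Plancherel's theorem gives
\begin{equation}\label{K}
Ku(x)=\frac1{4\pi^2}\int\frac{u(y)\,dy}{|y|^2-|x|^2-i0}=\frac1{4\pi}(\mathcal CM_u)(|x|^2),
\end{equation}
as in \cite[Section 4]{CMY}. An integration by parts in $\xi_l$ shows that $K_{kl}u=ix_k|x|^{-2}K(y_lu)$, where $y_l$ here denotes the coordinate function. With $\hat x=x/|x|$, it follows that
\begin{equation}\label{Kkl}
K_{kl}u(x)=i\hat x_kK(\hat y_lu)(x)+\frac{i\hat x_k}{4\pi^2}\int\frac{\hat y_lu(y)}{|x|(|x|+|y|)}\,dy.
\end{equation}
We use these formulas to extend $K$ and $K_{kl}$ beyond $\Ss$.

\begin{lemma}\label{l:K}
\begin{enumerate}
\item $\|K\|_{p\to p}\le C\max(p,p')$ for $1<p<\infty$, and $K$ is bounded from $L^\infty$ to $\BMO$.
\item $\|K_{kl}\|_{p\to p}\le C/(p-1)$ for $1<p\le3/2$.
\item $K$ and $K_{kl}$ are bounded from $L^1$ to $L^{1,\infty}$ and from $\Ha$ to $L^1$.
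\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\mathcal C$ is a linear combination of the identity and the Hilbert transform. Hence, on $\R$, it has $L^p$ norm at most $C\max(p,p')$, it is of weak type $(1,1)$, and it maps $\Ha$ to $L^1$ and $L^\infty$ to $\BMO$ (see \cite{Stein}). The map $x\mapsto|x|^2$ carries Lebesgue measure to $\pi\,ds$. Therefore \eqref{K} gives the $L^p$ and weak type bounds for $K$.

Let $B$ be a disc with centre $x_0$ and radius $r$, and let $I=\{|x|^2:x\in B\}$. Then
\begin{equation}\label{geo}
M_{1_B}\le C|B|/|I|.
\end{equation}
Indeed, if $|x_0|\le2r$, then $|I|\le9r^2$ and $M_{1_B}\le1$. Otherwise $|I|=4r|x_0|$ and $M_{1_B}\le Cr/|x_0|$.

By \eqref{geo}, the mean oscillation of $F(|x|^2)$ on $B$ is at most $C$ times that of $F$ on $I$. This finishes the proof of (1). Next let $a$ be an atom on $B$, so that $|a|\le|B|^{-1}1_B$ and $\int a=0$. By \eqref{geo}, $M_a$ is a bounded multiple of an atom on $I$, and so $\|Ka\|_1\le C$.

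The last term in \eqref{Kkl} is at most $C|x|^{-2}\|u\|_1$, so it is of weak type $(1,1)$. It is also at most $C\int_0^\infty M_{|u|}(s^2|x|^2)s(1+s)^{-1}ds$. By Minkowski's inequality, its $L^p$ norm is at most
\[
C\|u\|_p\int_0^\infty\frac{s^{1-2/p}}{1+s}\,ds\le\frac C{p-1}\|u\|_p,\qquad1<p\le\frac32.
\]
This proves (2) and the weak type bound for $K_{kl}$.

We now estimate $K_{kl}a$ for an atom $a$ on $B$. Put $R=|x_0|+r$. For $|x|>2R$, the formula $K_{kl}a=ix_k|x|^{-2}K(y_la)$ gives $|K_{kl}a(x)|\le CR|x|^{-3}$, whose integral over this region is bounded.

On $|x|\le2R$ we use \eqref{Kkl}. The integral of the modulus of the last term is at most $C|B|^{-1}\int_B\log(1+2R/|y|)\,dy\le C$. For the first term, choose $c_0\in[-1,1]$ such that $|\hat y_l-c_0|\le Cr/R$ on $B$. Then
\[
K(\hat y_la)=c_0Ka+K\big((\hat y_l-c_0)a\big),\qquad\|(\hat y_l-c_0)a\|_2\le C/R.
\]
The bound for $Ka$, the $L^2$ bound for $K$ and the Schwarz inequality on $|x|\le2R$ now give $\|K_{kl}a\|_1\le C$.

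Finally, atomic decompositions converge in $L^1$, and both operators are of weak type $(1,1)$. The bounds on atoms therefore extend to $\Ha$.
\end{proof}

\subsection{Stationary representation}
For local interactions the following formula is in \cite{CMY,Ya}. We give a proof that covers all extensions.

\begin{lemma}\label{l:stat}
For $u\in\Ss$,
\begin{equation}\label{W}
Wu=u+\sum_j\tau_{y_j}Kq_j(D)u.
\end{equation}
The function $Wu$ decays rapidly at infinity. It has the behaviour \eqref{bv} with coefficients $\ab(u)=(2\pi)^{-1}\int\qb\,\hat u\,d\xi$, and
\begin{equation}\label{pde}
-\Delta Wu=W(-\Delta u)+\sum_ja_j(u)\delta_{y_j}.
\end{equation}
\end{lemma}

\begin{proof}
Call the right side of \eqref{W} $\Omega u$. For $f\in\Ss$ there is $F\in C_0^\infty(0,\infty)$ such that $Ke^{-itH_0}f(x)=\int\G_\lam(x)e^{-it\lam^2}F(\lam)\,d\lam$. When $t\le0$, the phase $\lam|x|-t\lam^2$ has derivative $|x|+2|t|\lam$. Integration by parts therefore gives, for every $M$,
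\begin{equation}\label{out}
|Ke^{-itH_0}f(x)|\le C_M\big(1+\log_+(1/|x|)\big)(1+|x|+|t|)^{-M},\qquad t\le0.
\end{equation}
In particular, $\Omega u$ is in $L^2$ and decays rapidly.

We have $\Omega u=(2\pi)^{-1}\int\varphi(\cdot,\xi)\hat u(\xi)\,d\xi$, where
\[
\varphi(x,\xi)=e^{ix\xi}+\sum_jq_j(\xi)\G_\lam(x-y_j),\qquad(-\Delta-\lam^2)\varphi=\sum_jq_j\delta_{y_j}.
\]
Hence \eqref{pde} holds with $\Omega$ in place of $W$, and $\Omega u$ is in the domain of $T_0^*$. The boundary values of $\varphi$ are $\ab=\qb$ and $\rb=\eb+(g+J)\qb$. They satisfy \eqref{bc}, because $\Gamma\qb=\Pi\eb$. Thus $\Omega u\in D(H)$ and $H\Omega u=\Omega H_0u$.

Since $K$ is bounded in $L^2$, the function $t\mapsto\Omega e^{-itH_0}u$ is of class $C^1$ in $L^2$ and solves the Schr\"odinger equation for $H$. So it equals $e^{-itH}\Omega u$. By \eqref{out},
\[
\|e^{itH}e^{-itH_0}u-\Omega u\|_2=\|(1-\Omega)e^{-itH_0}u\|_2\to0\qquad(t\to-\infty).\qedhere
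\]
\end{proof}

\subsection{Estimates at a fixed frequency}
For $n\le n_0$ and $\mu=2^n$ we put $\phi_j=G_0(\cdot-y_j)-G_0$ and
\begin{align*}
R_j(x,\lam)&=\G_\lam(x-y_j)-\G_\lam(x)+y_j\cdot\nabla\G_\lam(x),\\
S_j(x,\lam)&=\G_\lam(x-y_j)-\G_\lam(x)-\phi_j(x)1_{\{\mu|x|\le1\}}.
\end{align*}

\begin{lemma}\label{l:pieces}
\begin{enumerate}
\item For $U=\G_\lam(x)$ and $U=\lam^{-1}\partial_k\G_\lam(x)$, we have $\|U^{[n]}\|_{p\to p}\le C$ for all $n\in\Z$ and $1\le p\le3/2$.
\item $\|R_j^{[n]}\|_{p\to p}\le C|n|\mu^{4/3}$ for $n\le n_0$ and $1\le p\le3/2$.
\item $\|S_j^{[n]}\|_{p\to p}\le C\mu$ for $n\le n_0$ and $1\le p\le\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we read off a majorant from \eqref{small} and \eqref{large} and apply \eqref{op}. For (1) we take $\nu_1=C$, and $\nu_2=C(\mu|x|)^{-1}$ on $\mu|x|\le1$.

For (2) and (3), recall that $\mu^{-1}\ge2r_Y$. When $|x|\ge2r_Y$ we use
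\begin{align*}
R_j&=\int_0^1(1-t)(y_j\cdot\nabla)^2\G_\lam(x-ty_j)\,dt,\\
\G_\lam(x-y_j)-\G_\lam(x)&=-\int_0^1y_j\cdot\nabla\G_\lam(x-ty_j)\,dt.
\end{align*}
The factor $e^{i\lam(|x-ty_j|-|x|)}$ has bounded derivatives with respect to $\lam/\mu$. Hence, in the region $\mu|x|>1$, $R_j$ has the majorant $C\mu^2\la\mu x\ra^{-1/2}$ and $S_j$ has the majorant $C\mu\la\mu x\ra^{-1/2}$.

In the region $2r_Y\le|x|\le\mu^{-1}$, the first formula gives the majorant $C|x|^{-2}$ for $R_j$. For $|x|\le2r_Y$ we estimate the three terms of $R_j$ separately and obtain $C(|n|+|\log|x-y_j||+|x|^{-1})$. Thus $\|\nu_2\|_p\le C|n|$ for $1\le p\le3/2$, which proves (2).

Finally, for $\mu|x|\le1$ we have $S_j=F(\lam(x-y_j))-F(\lam x)$, where $F(x)=h(|x|)-G_0(x)$. By \eqref{small}, the functions $(x\cdot\nabla)^kF$ are locally Lipschitz. So $C\mu$ is a majorant of $S_j$ in this region, and (3) follows.
\end{proof}

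\subsection{Decomposition for $p$ near $1$}
\begin{proposition}\label{p:one}
On $L^{3/2}\cap L^2$, $W$ is the sum of an operator $\mathcal R$ with
\[
\sup_{1\le p\le3/2}\|\mathcal R\|_{p\to p}<\infty
\]
and of finitely many operators $\tau_yTm(D)\tau_{y'}$, where $T\in\{K,K_{kl}\}$, $m\in\Lc$ and $y,y'\in\R^2$.
\end{proposition}

\begin{proof}
By density it suffices to consider $u\in\Ss$. We split $q_j=(1-\chi)q_j+\chi q_j$ in \eqref{W}, and we put the identity operator into $\mathcal R$.

The high energy part is
\[
\sum_{j,k}\tau_{y_j}K\big((1-\chi)\Lambda_{jk}+\Xi_{jk}\big)(D)\tau_{-y_k}.
\]
The terms with $\Lambda$ have the required form. The terms with $\Xi$ go into $\mathcal R$, because $K\Xi_{jk}(D)=\sum_n\G^{[n]}(\beta_n\Xi_{jk})(D)$ and Lemmas \ref{l:high} and \ref{l:pieces}(1) apply.

In the low energy part we write
\[
\sum_jq_j\G_\lam(x-y_j)=Q\,\G_\lam(x)-\sum_{k=1}^2P_k\,\partial_k\G_\lam(x)+\sum_jq_jR_j,\qquad(P_1,P_2)=\sum_jq_jy_j.
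\]
By Lemma \ref{l:low},
\[
Q=\sigma(g)+O(\lam^{1/2}),\qquad P_k=\lam^{-2}\sum_l\xi_l\sigma_{kl}(g)+O(1),\qquad q_j=O(\lam^{-1}),
\]
where $\chi\sigma(g)$ and $\chi\sigma_{kl}(g)$ belong to $\Lc$. The leading terms of $Q$ and $P_k$ give
\[
K(\chi\sigma(g))(D)-\sum_{k,l}K_{kl}(\chi\sigma_{kl}(g))(D).
\]
In the remaining terms we insert $\chi=\sum_{n\le n_0}\beta_n$. Each piece is an operator $U^{[n]}$ from Lemma \ref{l:pieces}, composed with a multiplier to which \eqref{dyad} applies. For $1\le p\le3/2$, the pieces coming from $Q$, $P_k$ and $R_j$ have norms at most $C\mu^{1/2}$, $C\mu$ and $C|n|\mu^{1/3}$ respectively. These bounds are summable over $n\le n_0$.
\end{proof}

\subsection{Decomposition for large $p$}
\begin{proposition}\label{p:inf}
Let $\kappa\ge2$ and $y_0=0$. On $L^3\cap L^2$ we have
\begin{equation}\label{Winf}
Wu=\mathcal R'u+\sum_{j=0}^N\tau_{y_j}Km_j(D)u+\sum_{j=1}^N\la k_j,u\ra\phi_j,
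\end{equation}
where $\sup_{3\le p\le\infty}\|\mathcal R'\|_{p\to p}<\infty$, $m_j\in\A$ and $k_j\in L^2$. Moreover, $\phi_j\in\BMO$ and
\[
\|\phi_j\|_p\le Cp,\qquad\|k_j\|_{p'}\le Cp,\qquad3\le p<\infty.
\]
If $\kappa\ge3$, then $k_j\in L^1\cap L^\infty$.
\end{proposition}

\begin{proof}
Again let $u\in\Ss$. The high energy part of \eqref{W} gives the terms with $m_j=(1-\chi)q_j$, $j\ge1$, and these multipliers are in $\A$ by Lemma \ref{l:high}.

For $n\le n_0$ we write, on the support of $\beta_n$,
\[
\sum_jq_j\G_\lam(x-y_j)=Q\,\G_\lam(x)+\sum_jq_j\phi_j+\sum_jq_j\big(S_j-\phi_j1_{\{\mu|x|>1\}}\big).
\]
The first term gives $m_0=\chi Q$. It is in $\A$ by Lemmas \ref{l:low}(1) and \ref{l:log} and by \eqref{dyad}. The second term gives the last sum in \eqref{Winf}, with $\la k_j,u\ra=((\chi q_j)(D)u)(0)$.

Since $\kappa\ge2$, we have $q_j=O(1)$ for small $\lam$. Hence $k_j\in L^2\cap L^\infty$, and \eqref{dyad} yields
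\begin{equation}\label{pt}
|((\beta_nq_j)(D)u)(0)|\le C\mu^{2/p}\|u\|_p,\qquad n\le n_0.
\end{equation}
Summing over $n$ gives $\|k_j\|_{p'}\le Cp$. If $\kappa\ge3$, then Lemma \ref{l:low}(3) shows that $\chi q_j$ is the sum of a constant multiple of $\chi$, an element of $\Lc$, and a term $\chi\,O(\lam^{1/2})$. Thus $\chi q_j\in\A$, which means $k_j\in L^1$.

The function $\phi_j$ is a difference of two logarithms, and $|\phi_j(x)|\le C/|x|$ for $|x|\ge2r_Y$. This gives the stated properties of $\phi_j$. It also gives $\|\phi_j1_{\{\mu|x|>1\}}\|_p\le C\mu^{1-2/p}$ for $3\le p\le\infty$. By this estimate, \eqref{pt} and Lemma \ref{l:pieces}(3), the $n$-th piece of the third term has norm at most $C\mu$ in $L^p$ for $3\le p\le\infty$. We let $\mathcal R'$ be the identity plus the sum of these pieces.
\end{proof}

\section{Proof of Theorems \ref{th:norm} and \ref{th:end}}\label{s:proof}

\subsection{The upper bounds}
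Let $T\in\{K,K_{kl}\}$, $m\in\Lc$ and $1<p\le3/2$. Lemma \ref{l:pieces}(1) and \eqref{dyad} give
\[
\|T(\beta_nm)(D)\|_{p\to p}\le C\la n\ra^{-1},\qquad n\in\Z;
\]
for $K_{kl}$ we absorb the factor $\xi_l/|\xi|$ into the multiplier. We use this for $|n|<M$, where $M=\lceil1/(p-1)\rceil$. For the sum over $|n|\ge M$ we use Lemmas \ref{l:log} and \ref{l:K}. The result is
\[
\|Tm(D)\|_{p\to p}\le C\sum_{|n|<M}\frac1{\la n\ra}+\frac C{(p-1)M}\le C\log\frac e{p-1}.
\]
By Proposition \ref{p:one}, $W$ obeys the same bound. Since $W$ is an isometry of $L^2$, interpolation extends the bound to $3/2\le p\le2$. This is the upper bound in Theorem \ref{th:norm}(1).

Since $\Lc\subset\A$, Proposition \ref{p:one} and Lemma \ref{l:K}(3) also prove Theorem \ref{th:end}(1). Here we use that $L^1\cap L^2\subset L^{3/2}$.

Now let $\kappa\ge2$ and $3\le p<\infty$. Proposition \ref{p:inf} and Lemma \ref{l:K}(1) give
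\[
\|W\|_{p\to p}\le Cp\Big(1+\sum_j\|k_j\|_{p'}\Big).
\]
The right side is at most $Cp^2$, and at most $Cp$ when $\kappa\ge3$. Interpolation covers $2<p<3$. If $\kappa\ge3$, then every term in \eqref{Winf} is bounded from $L^\infty$ to $\BMO$, and $L^\infty\cap L^2\subset L^3$. This proves the ``if'' part of Theorem \ref{th:end}(2).

\subsection{The commutator with the free resolvent}
For $f\in\Ss$ put
\[
\cb(f)=\ab\big((1-\Delta)^{-1}f\big)=\frac1{2\pi}\int\frac{\qb(\xi)\hat f(\xi)}{1+|\xi|^2}\,d\xi.
\]

\begin{lemma}\label{l:comm}
For $f\in\Ss$ and $1\le p<\infty$,
\begin{align}
p\,|\cb(f)|&\le C\|W\|_{p\to p}\|f\|_p,\label{c1}\\
|\cb(f)|&\le C\|W\|_{L^\infty\to\BMO}\|f\|_\infty,\label{c2}\\
|\cb(f)|&\le C\|W\|_{\BMO\to\BMO}\|f\|_1.\label{c3}
\end{align}
\end{lemma}

\begin{proof}
Applying \eqref{pde} to $u=(1-\Delta)^{-1}f$, we find
\begin{equation}\label{comm}
W(1-\Delta)^{-1}f-(1-\Delta)^{-1}Wf=\sum_jc_j(f)\,\G_i(\cdot-y_j).
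\end{equation}
The kernel $\G_i$ is positive and has integral $1$, so $(1-\Delta)^{-1}$ is a contraction in every $L^p$ and in $\BMO$.

Choose $j$ with $|c_j|$ maximal. On a disc $|x-y_j|<r_0<1$ that depends only on $Y$, the right side of \eqref{comm} has modulus at least $c|\cb|\log(1/|x-y_j|)$. Integrating over $|x-y_j|<r_0e^{-p}$, we see that its $L^p$ norm is at least $cp|\cb|$. This proves \eqref{c1}.

The mean oscillation of $G_0$ on a disc centred at the origin is a positive number independent of the radius. Hence any function with the behaviour \eqref{bv} has $\BMO$ norm at least $c|\ab|$. Applied to the right side of \eqref{comm}, this gives \eqref{c2}. Applied to $Wu$, it gives \eqref{c3}, because $\|u\|_{\BMO}\le\|\G_i\|_{\BMO}\|f\|_1$.
\end{proof}

\subsection{Lower bounds from high energy}
Choose $j$ with $\Pi_{jj}>0$, and define $f_n\in\Ss$ for $n\ge2$ by $\hat f_n=e^{-iy_j\xi}(\chi_n-\chi_0)$. By scaling,
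\[
\|f_n\|_p\le C2^{2n(1-1/p)},\qquad1\le p\le\infty.
\]
By Lemma \ref{l:high}, $\Gamma^{-1}+g^{-1}\Pi$ has norm at most $C|g|^{-2}$ for $\lam\ge1$. So the mean of $q_j(\xi)e^{-iy_j\xi}$ over the circle $|\xi|=\lam$ is
\[
\sum_k(\Gamma^{-1})_{jk}J_0(\lam|y_j-y_k|)=\frac{2\pi\Pi_{jj}}{\log\lam}+\epsilon(\lam),\qquad|\epsilon(\lam)|\le\frac C{(\log\lam)^2},\quad\lam\ge2.
\]
Integrating against $(\chi_n-\chi_0)\lam(1+\lam^2)^{-1}d\lam$, we obtain
\begin{equation}\label{logn}
|c_j(f_n)-2\pi\Pi_{jj}\log n|\le C.
\end{equation}

We draw three conclusions. First, $\|f_n\|_1\le C$, so \eqref{c1} and \eqref{c3} show that $W$ is unbounded in $L^1$ and in $\BMO$.

Second, fix $n$ such that $\cb(f_n)\ne0$. Then $W(1-\Delta)^{-1}f_n$ has a logarithmic singularity, so $W$ is unbounded in $L^\infty$. Moreover, \eqref{c1} gives
\begin{equation}\label{lowp}
\|W\|_{p\to p}\ge cp,\qquad1<p<\infty.
\end{equation}
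This is the lower bound in Theorem \ref{th:norm}(2) for $\kappa\ge3$.

Third, for $1<p\le2$ take $n=1+\lceil1/(p-1)\rceil$. Then $\|f_n\|_p\le C$, and so $\|W\|_{p\to p}\ge c\log(1/(p-1))-C$. Together with \eqref{lowp}, this completes the proof of Theorem \ref{th:norm}(1).

To finish the proof of Theorem \ref{th:end}(3), suppose that $W$ is bounded in $\Ha$. Then $\int W(-\Delta u)\,dx=0$ for all $u\in\Ss$. Integrating \eqref{pde} gives $\int Q\hat u\,d\xi=0$ for all such $u$. Thus $Q(\xi)=\la(\Gamma^{-1})^*\one,\eb(\xi)\ra$ vanishes identically, and Lemma \ref{l:inv} forces $\Pi\one=0$.

\subsection{Lower bounds from the threshold}
\emph{The case $\kappa=1$.} Take $l$ as in Lemma \ref{l:low}(2), and let $\hat f=\beta_n\xi_l/|\xi|$ with $n\to-\infty$. Then $\|f\|_p\le C\mu^{2-2/p}$ for $1\le p\le\infty$. The expansion of $\qb$ gives
\[
\Big|\cb(f)-\frac12\int\frac{\wb_l(g(\lam))\beta_n(\lam)}{1+\lam^2}\,d\lam\Big|\le C\mu^2.
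\]
Since $z\wb_l(z)$ has a non-zero limit, $|\cb(f)|\ge c\mu/|n|$ for large $|n|$. Therefore
\[
|\cb(f)|/\|f\|_p\ge c\mu^{2/p-1}/|n|\to\infty,\qquad2<p\le\infty.
\]
By \eqref{c1} and \eqref{c2}, $W$ is unbounded in $L^p$ for $2<p<\infty$, and also from $L^\infty$ to $\BMO$.

\emph{The case $\kappa=2$.} Suppose that $\fb_+\ne0$; if only $\fb_-\ne0$, replace $\theta$ by $-\theta$ below. Let $\hat F=e^{-2i\theta}\beta_0$, and for $M\ge1$ put
\[
f(x)=\sum_{n_0-M<n\le n_0}F(2^nx).
\]
The function $F$ is a Schwartz function with $F(0)=0$. Hence $|f(x)|\le C\la2^{-M}x\ra^{-3}$, and $\|f\|_p\le C2^{2M/p}$ for $2\le p\le\infty$.

We insert Lemma \ref{l:low}(3) into $\cb(f)$. The terms with $\fb_-$ and $\boldsymbol\rho$ disappear after integration in $\theta$, and the error terms are summable in $n$. Consequently
\[
\Big|\cb(f)-M\fb_+\int_0^\infty\beta_0(\lam)\lam\,d\lam\Big|\le C.
\]
Letting $M\to\infty$ in \eqref{c2} shows that $W$ is unbounded from $L^\infty$ to $\BMO$. Taking $M=\lceil p\rceil$ in \eqref{c1} gives $\|W\|_{p\to p}\ge cp(p-C)$. Together with \eqref{lowp}, this yields $\|W\|_{p\to p}\ge cp^2$. Theorem \ref{th:norm} and Theorem \ref{th:end}(2) are now proved.

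\subsection{Proof of Theorem \ref{th:end}(4)}
Suppose that $W^*$ is of weak type $(1,1)$. By Marcinkiewicz interpolation with $L^2$ and by duality, $W$ is bounded in $L^3$. Hence $\kappa\ge2$, and \eqref{Winf} is available.

By \eqref{logn} there are $u\in\Ss$ and $j$ such that $a_j(u)\ne0$. For $\ep\le e^{-3}$, let $v_\ep$ be the indicator function of the disc $|x-y_j|<\ep$, normalized so that $\|v_\ep\|_1=1$. Put
\[
p=\log(1/\ep),\qquad\Phi_\ep=p^{-1}W^*v_\ep.
\]
By \eqref{bv},
\begin{equation}\label{nz}
\la\Phi_\ep,u\ra=p^{-1}\la v_\ep,Wu\ra\to\frac{a_j(u)}{2\pi}\ne0\qquad(\ep\to0).
\end{equation}

Since $\|v_\ep\|_{p'}=(\pi\ep^2)^{-1/p}\le e^2$, Proposition \ref{p:inf} and Lemma \ref{l:K}(1) give
\[
\|(\mathcal R')^*v_\ep\|_{p'}\le C,\qquad\|K^*\tau_{-y_k}v_\ep\|_{p'}\le Cp,\qquad|\la\phi_k,v_\ep\ra|\le Cp.
\]
The unit balls of $L^{p'}$, $1\le p'\le2$, are uniformly bounded in $L^1+L^2$. Taking adjoints in \eqref{Winf}, we see that $\Phi_\ep$ is a finite sum of terms of three kinds:
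\begin{itemize}
\item a term that tends to zero in $L^1+L^2$;
\item convolutions of fixed $L^1$ functions with families bounded in $L^1+L^2$;
\item bounded multiples of the fixed functions $k_1,\dots,k_N\in L^2$.
\end{itemize}
Convolution with an $L^1$ function is compact from $L^1+L^2$ to $L^1_{\rm loc}$, as one sees by approximating that function by elements of $C_0^\infty$. So $\Phi_\ep$ is bounded in $L^1+L^2$, and every sequence $\Phi_{\ep_n}$ with $\ep_n\to0$ has a subsequence that converges in $L^1_{\rm loc}$.

On the other hand, the weak type bound gives $\|\Phi_\ep\|_{L^{1,\infty}}\le C/p$, so $\Phi_\ep\to0$ in measure. Therefore $\Phi_\ep\to0$ in $L^1_{\rm loc}$. Because $u$ is a Schwartz function and $\Phi_\ep$ is bounded in $L^1+L^2$, we get $\la\Phi_\ep,u\ra\to0$. This contradicts \eqref{nz}, and the proof of Theorem \ref{th:end} is complete. \qed

\subsection{Proof of Corollary \ref{cor}}
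Let $\kappa\ge3$. By duality, Theorems \ref{th:norm} and \ref{th:end} show that $\|W^*\|_{p'\to p'}\le Cp$ for $2\le p<\infty$, and that $W^*$ is bounded from $\Ha$ to $L^1$. Both estimates now follow from $e^{-itH}P_{ac}(H)=We^{-itH_0}W^*$ and the free bound
\[
\|e^{-itH_0}u\|_p\le(4\pi|t|)^{2/p-1}\|u\|_{p'},\qquad2\le p\le\infty.
\]
\qed

\end{document}
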